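\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dbl}{d_{\mathrm{bL}}}

\title[Diffusions on Erd\H os-R\'enyi graphs: a short proof]{A short proof of the Law of Large Numbers and of the Large Deviation Principle for diffusions on Erd\H os-R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coppini, Dietert and Giacomin proved that diffusions interacting through an Erd\H os-R\'enyi graph with $n$ vertices and edge probability $p_n$ obey the Law of Large Numbers and the Large Deviation Principle of the mean field model. They require that the initial empirical measure converges and that $np_n$ is at least of order $\log n$. We give a short proof of both statements. It rests on one elementary exponential moment bound for the $\ell^1$ norm of the error that the graph produces in the drift. No bound on the maximal degree, on a quadratic form in the edges or on a matrix norm is needed, and the Law of Large Numbers follows from a single coupling, whether or not the noise is constant or degenerate. The proof uses only $np_n\to\infty$.
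\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations and models}
A large system of diffusions in which all pairs interact is described by a McKean-Vlasov equation. The description survives when most of the interactions are erased at random, as long as a typical particle keeps many neighbors. This note is about how little is needed to prove it. We work in the setting of \cite{CDG}, which we now recall.

For each $n$, let $\xi=\{\xi_{i,j}\}_{i,j=1,\dots,n}$ be independent Bernoulli variables of parameter $p_n\in(0,1]$. They form the adjacency matrix of a directed Erd\H os-R\'enyi (ER) graph. The graphs for different $n$ are coupled in an arbitrary way, under a probability $\bbP$. Independent Brownian motions $B^1,B^2,\dots$ are given on a second space, with probability $\bP$. The corresponding expectations are $\bbE$ and $\bE$. We fix $T>0$ and deterministic initial positions $\theta^{i,n}_0\in\R$, and consider on $[0,T]$ the system
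\begin{equation}\label{eq:graph}
\dd\theta^{i,n}_t=F(\theta^{i,n}_t)\dd t+\frac1{np_n}\sum_{j=1}^n\xi_{i,j}\,\Gamma(\theta^{i,n}_t,\theta^{j,n}_t)\dd t+\sigma(\theta^{i,n}_t)\dd B^i_t ,
\end{equation}
as well as its complete graph version, with the same initial positions:
\begin{equation}\label{eq:complete}
\dd\bar\theta^{i,n}_t=F(\bar\theta^{i,n}_t)\dd t+\frac1n\sum_{j=1}^n\Gamma(\bar\theta^{i,n}_t,\bar\theta^{j,n}_t)\dd t+\sigma(\bar\theta^{i,n}_t)\dd B^i_t .
\end{equation}
Throughout, $F$, $\Gamma$ and $\sigma$ are Lipschitz, and $\Gamma$ and $\sigma$ are bounded. We fix $K>0$ such that the three functions are $K$-Lipschitz in each variable and $|\Gamma|,|\sigma|\le K/2$.

Let $\bP^\xi_n$ be the law on $C^0([0,T];\R^n)$ of the solution $\theta^n$ of \eqref{eq:graph} for a given graph, and let $\bP_n$ be the law of $\bar\theta^n$. The empirical measure is $\mu^n_t:=\frac1n\sum_i\delta_{\theta^{i,n}_t}$. For a Polish metric space $E$, we metrize weak convergence on the set $\cP(E)$ of probability measures by
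\[
\dbl(\mu,\nu):=\sup\Big\{\Big|\int h\dd\mu-\int h\dd\nu\Big|\ :\ h:E\to[0,1]\text{ is $1$-Lipschitz}\Big\}.
\]

The limit is described by the nonlinear diffusion
\begin{equation}\label{eq:nonlin}
\dd\varphi_t=F(\varphi_t)\dd t+\int\Gamma(\varphi_t,y)\,\mu_t(\mathrm{d}y)\dd t+\sigma(\varphi_t)\dd B_t,\qquad \mu_t=\mathrm{Law}(\varphi_t),
\end{equation}
where $\varphi_0$ has law $\mu_0$ and is independent of the Brownian motion $B$. We use the following classical fact \cite{Dob,Gar,Mel,Szn}. If $\int x^2\mu_0(\mathrm{d}x)<\infty$, or if $\sigma\equiv0$, then \eqref{eq:nonlin} has a unique solution, and $\mu_\cdot\in C^0([0,T];\cP(\R))$ is the unique weak solution, started from $\mu_0$, of the McKean-Vlasov equation
\begin{equation}\label{eq:MKV}
\partial_t\mu_t=\tfrac12\partial_x^2(\sigma^2\mu_t)-\partial_x\Big(\mu_t\Big[F+\int\Gamma(\cdot,y)\,\mu_t(\mathrm{d}y)\Big]\Big).
\end{equation}

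\subsection{Aim of this note}
We reprove the two main results of \cite{CDG}, the Law of Large Numbers (LLN) and the Large Deviation Principle (LDP). Both come down to controlling the difference between the drifts of \eqref{eq:graph} and \eqref{eq:complete}, which at a configuration $x\in\R^n$ is
\begin{equation}\label{eq:R}
R_i(x):=\frac1{np_n}\sum_{j=1}^n(\xi_{i,j}-p_n)\,\Gamma(x_i,x_j).
\end{equation}

Girsanov's formula suggests estimating $\sum_iR_i^2$, and this is the route of \cite{CDG}. But that sum is a quadratic form in the edges, and in a sparse graph its exponential moments are dominated by vertices of very large degree. One therefore has to bound the maximal degree first, which is where $\log n$ enters, and then to estimate the quadratic form on the event that this bound holds.

We estimate $\sum_i|R_i|$ instead. Since $e^{|u|}\le e^u+e^{-u}$, its exponential moment is bounded by a product over single edges, and no event has to be removed (Lemma~\ref{lem:key}). This is all that a coupling in $\ell^1$ requires, together with an \emph{average} of the degree fluctuations. The same two quantities control $\sum_iR_i^2$, by the pointwise inequality \eqref{eq:square}.

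\section{Main results}

Our only assumption on the graph is
\begin{equation}\label{eq:p}
\lim_{n\to\infty}np_n=\infty .
\end{equation}
It is implied by the condition $\liminf_n np_n/\log n>0$ of \cite{CDG}. The first result contains \cite[Theorem 2.1]{CDG}, where in addition $\sigma$ is either zero or bounded away from zero.

\begin{theorem}\label{th:LLN}
Assume \eqref{eq:p} and that $\mu^n_0\to\mu_0$ in $\cP(\R)$. Unless $\sigma\equiv0$, assume also that $\int x^2\mu_0(\mathrm{d}x)<\infty$. Then, $\bP\otimes\bbP$-a.s., $\mu^n_\cdot$ converges in $C^0([0,T];\cP(\R))$ to the solution $\mu_\cdot$ of \eqref{eq:MKV}.
\end{theorem}

The moment assumption serves only to quote the well-posedness of the limit. In \cite{CDG} the case of constant $\sigma$ is reduced to the LLN for \eqref{eq:complete}, and the case of non-constant $\sigma$ is deduced from the LDP. The proof given here treats both cases together and uses neither result.

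\subsection{Large Deviations}
Set $\cC:=C^0([0,T];\R)$ and $\chi:=\cP(\cC)$. Let $P^\xi_n$ and $\overline P_n$ be the laws on $\chi$, under $\bP$, of $\frac1n\sum_i\delta_{\theta^{i,n}_\cdot}$ and $\frac1n\sum_i\delta_{\bar\theta^{i,n}_\cdot}$. It is convenient to write the definition of the LDP with $n$-th roots. A sequence $P_n$ satisfies the LDP with rate function $I:\chi\to[0,\infty]$ if $I$ has compact level sets and, for every Borel set $G\subset\chi$,
\begin{equation}\label{eq:LDP}
e^{-\inf_{G^\circ}I}\le\liminf_{n\to\infty}P_n(G)^{1/n}\le\limsup_{n\to\infty}P_n(G)^{1/n}\le e^{-\inf_{\overline G}I}.
\end{equation}

As in \cite{CDG}, the term of comparison is the LDP for the complete graph, \cite[Theorem 3.1]{BDF}. It states that $\overline P_n$ satisfies an LDP when the initial empirical measures converge and the coefficients are Lipschitz in the position and, for $\dbl$, in the measure (see the discussion of assumptions (A1)--(A5) there). The next result contains \cite[Theorem 2.2]{CDG}.

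\begin{theorem}\label{th:LDP}
Assume \eqref{eq:p} and that $\sigma(\cdot)\ge\sigma_->0$. Then, $\bbP$-a.s.,
\begin{equation}\label{eq:roots}
\lim_{n\to\infty}\ \sup_A\big|\bP^\xi_n(A)^{1/n}-\bP_n(A)^{1/n}\big|=0,
\end{equation}
where $A$ ranges over the Borel subsets of $C^0([0,T];\R^n)$. In particular, if $\mu^n_0\to\mu_0$, then $\bbP$-a.s.\ $P^\xi_n$ satisfies the same LDP as $\overline P_n$.
\end{theorem}

The second assertion follows at once from \eqref{eq:roots} and \eqref{eq:LDP}, by taking for $A$ the event that the empirical measure of the paths lies in $G$. The proof of \eqref{eq:roots} does not use \cite{BDF}.

\subsection{Related literature}
The closest work is \cite{CDG}, from which we keep two ideas. One is to evaluate $R_i$ along trajectories that do not depend on the graph, so that the rows of $\xi$ contribute independently. The other is to transfer the LDP by Girsanov's formula and H\"older's inequality: the first part of Section~\ref{sec:LDP} is the argument of \cite[Lemma 4.1]{CDG}, arranged so as to give \eqref{eq:roots}. What we replace are the graph estimates, \cite[Lemmas 3.1, 3.2 and 4.2]{CDG}, and the derivation of the LLN.

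The coupling with independent particles is the classical one of \cite{Szn}. It was applied on graphs, for independent initial data, in \cite{DGL,BBW}. Smoothing the absolute value before applying It\^o's formula goes back to \cite{YW}, and \eqref{eq:row} below is the usual first step in the proof of Bernstein's inequality.

Oliveira and Reis \cite{OR} obtained the LLN and the LDP under \eqref{eq:p} for additive noise and independent identically distributed initial data. They pointed out that \eqref{eq:p} is optimal, and suggested that it should suffice for the results of \cite{CDG}. The insight that a norm of $\ell^1$ type avoids the problem of large degrees in these models is theirs: following \cite{GV}, they control the $\ell^\infty\to\ell^1$ norm of the centered adjacency matrix. Combined with Grothendieck's inequality, this norm yields the LLN for smooth interactions on the circle with additive noise, even when the initial data depend on the graph \cite{Cop,CLP}. Our argument does not cover such data. On the other hand, passing from the matrix norm to $R_i$ requires separating the two variables of $\Gamma$. Lemma~\ref{lem:key} needs no such step, and uses only that $\Gamma$ is bounded.

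For inhomogeneous graphs with diverging degrees and independent initial data, mean square limits averaged over the graph are proved in \cite{BCW,ACCS}. The fixed point method of \cite{CD} gives LDPs for network interactions with additive noise, but does not reach sparse ER graphs.

\medskip
Theorem~\ref{th:LLN} is proved in Section~\ref{sec:LLN} and Theorem~\ref{th:LDP} in Section~\ref{sec:LDP}. In both, $n$ is large enough that $np_n\ge1$.

\section{Proof of the Law of Large Numbers}\label{sec:LLN}

We begin with two lemmas on the graph, which serve for both theorems. For a path $x\in C^0([0,T];\R^n)$, set
\[
X_n(x):=\frac1{KT}\int_0^T\sum_{i=1}^n|R_i(x_t)|\dd t .
\]

\begin{lemma}\label{lem:key}
For each $n$, let $x^n$ be a continuous $\R^n$-valued process defined on the space of the Brownian motions, and thus independent of $\xi$. Then
\begin{equation}\label{eq:key}
\bbE\,\bE\exp\big(\sqrt{np_n}\,X_n(x^n)\big)\le(2e)^n .
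\end{equation}
In particular, under \eqref{eq:p}, $X_n(x^n)/n\to0$ $\bP\otimes\bbP$-a.s.
\end{lemma}

\begin{proof}
Fix $i$ and numbers $a_1,\dots,a_n\in[-1,1]$. The variables $u_j:=(\xi_{i,j}-p_n)a_j/\sqrt{np_n}$ are independent and centered, with $|u_j|\le1$ and $\bbE u_j^2\le1/n$. Since $e^u\le1+u+u^2$ for $|u|\le1$, we have $\bbE e^{\pm u_j}\le1+1/n$. Hence
\begin{equation}\label{eq:row}
\bbE\exp\Big|\frac1{\sqrt{np_n}}\sum_{j=1}^n(\xi_{i,j}-p_n)a_j\Big|\le2\Big(1+\frac1n\Big)^n\le2e .
\end{equation}
For a fixed $x\in\R^n$, take $a_j=\Gamma(x_i,x_j)/K$. The rows of $\xi$ are independent, so
\[
\bbE\exp\Big(\frac{\sqrt{np_n}}K\sum_{i=1}^n|R_i(x)|\Big)\le(2e)^n .
\]
Jensen's inequality for the time average and Fubini's theorem give \eqref{eq:key}. By Markov's inequality, the event $\{X_n(x^n)>2n/\sqrt{np_n}\}$ has probability at most $(2/e)^n$, and we conclude by the Borel-Cantelli lemma.
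\end{proof}

We will twice use Cantelli's strong law, in the following form. Suppose that, for each $n$, the variables $U_{1,n},\dots,U_{n,n}$ are independent, with fourth moments bounded uniformly in both indices. Then their average minus its mean tends to $0$ a.s. Indeed, the fourth moment of this difference is $O(n^{-2})$, which is summable.

Introduce the normalized degrees and their average fluctuation:
\[
r_i:=\frac1{np_n}\sum_{j=1}^n\xi_{i,j},\qquad c_i:=\frac1{np_n}\sum_{j=1}^n\xi_{j,i},\qquad
\kappa_n:=\frac1n\sum_{i=1}^n\big(|r_i^2-1|+|c_i^2-1|\big).
\]

\begin{lemma}\label{lem:deg}
Under \eqref{eq:p}, $\kappa_n\to0$ $\bbP$-a.s.
\end{lemma}

\begin{proof}
By \eqref{eq:row} with $a_j\equiv1$, every moment of $\sqrt{np_n}\,|r_i-1|$ is bounded in $n$. So the variables $|r_i^2-1|$, $i=1,\dots,n$, which are independent and have a common law, tend to $0$ in $L^4$. By Cantelli's law their average tends to $0$ a.s. The same applies to the $c_i$, since the transpose of $\xi$ has the law of $\xi$.
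\end{proof}

From here to the end of the section we assume the hypotheses of Theorem~\ref{th:LLN}. With $\mu_\cdot$ given by \eqref{eq:nonlin}, define independent particles by $\varphi^{i,n}_0=\theta^{i,n}_0$ and
\begin{equation}\label{eq:indep}
\dd\varphi^{i,n}_t=F(\varphi^{i,n}_t)\dd t+\int\Gamma(\varphi^{i,n}_t,y)\,\mu_t(\mathrm{d}y)\dd t+\sigma(\varphi^{i,n}_t)\dd B^i_t .
\end{equation}
Let $\nu^n_t:=\frac1n\sum_i\delta_{\varphi^{i,n}_t}$. The following fact is standard and does not involve the graph.

\begin{proposition}\label{prop:indep}
$\varepsilon_n:=\sup_{t\le T}\dbl(\nu^n_t,\mu_t)\to0$ $\bP$-a.s.
\end{proposition}

\begin{proof}
Let $Q_x\in\cP(\cC)$ be the law of the solution of \eqref{eq:indep} started from $x$. The coefficients are Lipschitz, so $x\mapsto Q_x$ is continuous, and the law of \eqref{eq:nonlin} is $Q=\int Q_x\,\mu_0(\mathrm{d}x)$. For a bounded continuous $h$ on $\cC$, the mean of $\frac1n\sum_ih(\varphi^{i,n})$ is $\int Q_x(h)\,\mu^n_0(\mathrm{d}x)$, which tends to $Q(h)$. By Cantelli's law, $\frac1n\sum_ih(\varphi^{i,n})\to Q(h)$ a.s. Countably many $h$ determine weak convergence, so $\dbl(\frac1n\sum_i\delta_{\varphi^{i,n}},Q)\to0$ a.s. This distance bounds $\varepsilon_n$, because evaluation at time $t$ is $1$-Lipschitz on $\cC$.
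\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LLN}]
We drop the superscript $n$ on the particles, and set $D^i:=\theta^i-\varphi^i$ and $S_t:=\frac1n\sum_i|D^i_t|$. Then $D^i_0=0$ and $\mathrm{d}D^i_t=b^i_t\dd t+g^i_t\dd B^i_t$, where $|g^i|\le K(|D^i|\wedge1)$ and
\begin{multline*}
b^i_t=F(\theta^i_t)-F(\varphi^i_t)+\frac1{np_n}\sum_{j=1}^n\xi_{i,j}\big[\Gamma(\theta^i_t,\theta^j_t)-\Gamma(\varphi^i_t,\varphi^j_t)\big]\\
+R_i(\varphi^n_t)+\int\Gamma(\varphi^i_t,y)\,(\nu^n_t-\mu_t)(\mathrm{d}y).
\end{multline*}
Here $\varphi^n$ is the vector of the solutions of \eqref{eq:indep}. The last term is at most $K\varepsilon_n$ in absolute value, and the square bracket at most $K(|D^i_t|\wedge1)+K(|D^j_t|\wedge1)$. After averaging over $i$, the brackets therefore contribute at most
\[
\frac Kn\sum_{i=1}^n(r_i+c_i)(|D^i_t|\wedge1)\le2KS_t+K\kappa_n ,
\]
where we used $r\le1+|r^2-1|$ for $r\ge0$. Hence
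\begin{equation}\label{eq:drift}
\frac1n\sum_{i=1}^n|b^i_t|\le3KS_t+K\kappa_n+K\varepsilon_n+\frac1n\sum_{i=1}^n|R_i(\varphi^n_t)| .
\end{equation}

The function $f(x):=\sqrt{x^2+n^{-2}}$ satisfies $f(x)\ge|x|$, $f(0)=1/n$, $|f'|\le1$ and $0\le x^2f''(x)\le1/n$. Apply It\^o's formula to $\frac1n\sum_if(D^i_t)$ and use \eqref{eq:drift}. This gives $S_t\le3K\int_0^tS_s\dd s+\eta_n$ for all $t\le T$, with
\begin{gather*}
\eta_n:=KT\Big(\kappa_n+\varepsilon_n+\frac{X_n(\varphi^n)}n\Big)+\frac{1+K^2T}n+\sup_{t\le T}|N_t|,\\
N_t:=\frac1n\sum_{i=1}^n\int_0^tf'(D^i_s)\,g^i_s\dd B^i_s .
\end{gather*}
For every graph, $\langle N\rangle_T\le K^2T/n$. The Burkholder-Davis-Gundy inequality gives $\bbE\,\bE\sup_{t\le T}N_t^4=O(n^{-2})$, so $\sup_{t\le T}|N_t|\to0$ a.s. With Lemmas~\ref{lem:key} and~\ref{lem:deg} and Proposition~\ref{prop:indep}, we get $\eta_n\to0$ $\bP\otimes\bbP$-a.s. By Gronwall's lemma,
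\[
\sup_{t\le T}\dbl(\mu^n_t,\mu_t)\le\sup_{t\le T}S_t+\varepsilon_n\le e^{3KT}\eta_n+\varepsilon_n\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Proof of the Large Deviation Principle}\label{sec:LDP}

For a given graph, define
\[
M_t:=\sum_{i=1}^n\int_0^t\frac{R_i(\bar\theta^n_s)}{\sigma(\bar\theta^{i,n}_s)}\dd B^i_s,\qquad Z:=\exp\big(M_T-\tfrac12\langle M\rangle_T\big).
\]
For fixed $n$ the integrands are bounded. By Girsanov's theorem, $\bar\theta^n$ is a weak solution of \eqref{eq:graph} under the probability $Z\dd\bP$. By uniqueness in law,
\begin{equation}\label{eq:girsanov}
\bP^\xi_n(A)=\bE\big[Z\,\ind_A(\bar\theta^n)\big]\qquad\text{for every Borel set }A.
\end{equation}
We first deduce the theorem from the next lemma, and then prove the lemma.

\begin{lemma}\label{lem:bracket}
Under the hypotheses of Theorem~\ref{th:LDP}, $\bbP$-a.s.,
\[
\lim_{n\to\infty}\frac1n\log\bE\,e^{\lambda\langle M\rangle_T}=0\qquad\text{for every }\lambda>0 .
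\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:LDP}]
Fix a sequence of graphs for which Lemma~\ref{lem:bracket} holds, and $q>1$. By \eqref{eq:girsanov} and H\"older's inequality,
\[
\bP^\xi_n(A)\le\bP_n(A)^{1-1/q}\,(\bE Z^q)^{1/q},\qquad
\bP_n(A)\le\bP^\xi_n(A)^{1-1/q}\,(\bE Z^{1-q})^{1/q}.
\]
For $a\in\{q,1-q\}$ we have $2a^2-a\le2q^2$. Since exponential martingales have mean at most one, the Cauchy-Schwarz inequality gives
\[
\bE Z^a=\bE\Big[\big(e^{2aM_T-2a^2\langle M\rangle_T}\big)^{1/2}\big(e^{(2a^2-a)\langle M\rangle_T}\big)^{1/2}\Big]\le\big(\bE\,e^{2q^2\langle M\rangle_T}\big)^{1/2}.
\]
So the numbers $u:=\bP^\xi_n(A)^{1/n}$ and $v:=\bP_n(A)^{1/n}$ satisfy
\[
u\le w_n\,v^{1-1/q},\qquad v\le w_n\,u^{1-1/q},\qquad w_n:=\big(\bE\,e^{2q^2\langle M\rangle_T}\big)^{1/(2qn)}\ge1 .
\]
For $y\in[0,1]$ we have $y^{1-1/q}\le\min(1,y+1/q)$, by the weighted arithmetic-geometric mean inequality. Therefore $|u-v|\le w_n-1+1/q$, for every $A$. By Lemma~\ref{lem:bracket}, $w_n\to1$. Letting $n\to\infty$ and then $q\to\infty$ proves \eqref{eq:roots}.
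\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bracket}]
At every configuration, \eqref{eq:R} gives $|R_i|\le K(1+r_i)$. Using this bound twice,
\begin{equation}\label{eq:square}
R_i^2\le2K|R_i|+K(r_i-1)|R_i|\le2K|R_i|+K^2|r_i^2-1| .
\end{equation}
Sum over $i$ and integrate in time. With $C:=2K^2T/\sigma_-^2$, we obtain
\[
\langle M\rangle_T\le C\big(X_n(\bar\theta^n)+n\kappa_n\big).
\]
By \eqref{eq:key} and Markov's inequality, the bound
\[
\bE\exp\big(\sqrt{np_n}\,X_n(\bar\theta^n)\big)\le e^{2n}
\]
fails with $\bbP$-probability at most $(2/e)^n$. Hence $\bbP$-a.s.\ it holds for all large $n$. When it holds and $\lambda C\le\sqrt{np_n}$, Jensen's inequality yields
\[
0\le\frac1n\log\bE\,e^{\lambda\langle M\rangle_T}\le\lambda C\Big(\frac2{\sqrt{np_n}}+\kappa_n\Big).
\]
By \eqref{eq:p} and Lemma~\ref{lem:deg}, the right-hand side tends to $0$ outside a null set that does not depend on $\lambda$.
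\end{proof}

\end{document}
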